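# On Deciding Causal Identification with Summation Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ibeling, Icard, and Mossé (2024) introduce a causal language with summation in order to formalize identification results, and show that it is undecidable once the ranges of variables are unbounded. We show that identification is nevertheless decidable under the assumptions commonly made in practice. Given a causal diagram, monotonicity restrictions on its mechanisms, a collection of experiments, and an arbitrary term of the full counterfactual language, our algorithm decides whether the data determine that term for all finite ranges. When they do, it returns one formula that serves for all of those ranges. Earlier completeness theorems for general diagrams treat one counterfactual probability at a time, without monotonicity. Some limit on the assumptions is necessary: if an arbitrary event may be assumed to have probability zero, identification is undecidable for a fixed causal effect in a fixed diagram on six variables.

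## 1 Introduction and Motivation

An identification result says that a causal quantity is fixed by the available data, once certain assumptions are granted. Ibeling et al. (2024) cast such results as entailments in a language with counterfactual probabilities and summation operators, in which one formula can speak about all ranges of the variables at once. With fixed ranges the language is decidable (see also van der Zander et al., 2023). With unbounded finite ranges it encodes the implication problem for conditional independence, which is undecidable (Li, 2023), and it has no complete recursive axiomatization.

This leaves open the question that motivates the language. The premises of an identification argument are seldom arbitrary. Usually they consist of a causal diagram, perhaps with a monotonicity assumption. Given such premises, and any quantity the language can name, can we tell whether the data determine it, and find the formula when they do? Two familiar examples show what is involved.

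**Example 1 (Effect on the treated).** Suppose $X$ causes $Y$, the two are confounded, and we have both observational data and experiments on $X$. For $x'\neq x$, the probability $\mathsf P([x]y\wedge x')$ is identified when $X$ is binary, but not when $X$ has three values (cf. Shpitser and Pearl, 2009). Its sum over all $x'\ne x$ is always identified, being $\mathsf P([x]y)-\mathsf P(x\wedge y)$. So identification depends on the ranges, and it cannot be decided by inspecting a term's parts separately.

**Example 2 (Compliers).** Let a binary assignment $Z$ affect an outcome $Y$ only through a binary treatment $X$, which is confounded with $Y$. The average effect among compliers is
$$\sum_{y,y'}(y-y')\cdot\mathsf P\big([x^+]y\wedge[x^-]y'\ \big|\ [z^+]x^+\wedge[z^-]x^-\big).$$
It is identified, whatever the range of $Y$, if $X$ responds monotonically to $Z$ (Angrist et al., 1996). Here the query involves sums, coefficients and a counterfactual condition, and the diagram is not the only premise.

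Complete algorithms are known for a single interventional probability (Tian and Pearl, 2002; Shpitser and Pearl, 2006; Huang and Valtorta, 2006), also with several experiments as data (Lee et al., 2019; Kivva et al., 2022). They have been extended to the probability of a conjunction of counterfactuals, possibly nested or conditional (Shpitser and Pearl, 2008; Correa et al., 2021). Linear combinations have been studied in particular designs (Heckman and Pinto, 2018; Koch and Imai, 2025). Maiti et al. (2025) give an algorithm that exploits monotonicity, for which we know of no completeness theorem. Quantifier elimination settles any one choice of ranges (Geiger and Meek, 1999), but gives neither a verdict nor a formula for all of them.

Our main result covers every term of the language. Its vocabulary is defined in §2; "spanning" restrictions include monotonicity.

**Theorem 1.** *There is an algorithm that takes a causal diagram, spanning type restrictions, a family of experiments and a term $t$, with each variable declared fixed or unbounded, and decides whether $t$ is identified in every setting.*

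*It also constructs an expression $t^*$ in the data, using summation, equality tests and the four arithmetic operations, which does not depend on the unbounded ranges. In any setting where $t$ is identified, $t=t^*$ in every positive model where both are defined.*

In such a setting $t^*$ is defined in almost every model, provided $t$ is defined in some model. If $t$ conditions only on events with identified probabilities, then $t^*$ is defined in every positive model where $t$ is. Our second result shows that the assumptions cannot be left arbitrary.

**Theorem 2.** *There is a diagram on six variables for which the following is undecidable: given an event $\delta$, is $\mathsf P([x]y)$ identified from observational data, over all finite ranges, among the positive models in which $\delta$ has probability zero for all values of its free variables?*

The proof of Theorem 1 has two parts. In §3 we build from the data an explicit *signed* model, and show that a term is identified exactly when evaluating it in this model gives its true value. In §4 we decide the resulting identity for all ranges at once. Theorem 2 is proved in §5.

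Several ingredients have precedents. Our coordinates are a cumulant version of those of Drton and Richardson (2008). Lemma 2 restates the theory of Tian and Pearl (2002), using the intrinsic sets of Richardson et al. (2023). Theorem 3 extends to experiments and monotonicity the theorem of Evans (2018) that these sets account for all equality constraints on observational data, and the random signs in Lemma 1 follow an idea in that paper. Signed latent models also appear in Becsi and Hoban (2026). Section 4 starts from the linear independence of homomorphism counts (Lovász, 2012).

## 2 Preliminaries

### 2.1 Syntax

We use the terms of $\mathcal L_{\rm causal}$ from Ibeling et al. (2024), over a finite set $\mathbf V$ of random variables. Each $V$ has its own constants and range variables, written $d,d'$. An *event* is a Boolean combination of formulas $[\alpha]\beta$. Here the intervention $\alpha$ is a possibly empty conjunction of atoms $V=d$ for distinct variables, and $\beta$ is a Boolean combination of atoms. Terms are given by
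$$t::=\mathsf P(\delta\mid\delta')\ \mid\ d\ \mid\ t+t\ \mid\ t\cdot t\ \mid\ -t\ \mid\ \textstyle\sum_v t .$$
Bound variables may occur in interventions, in conditions, and as numerical coefficients. The equality test $\mathbf 1[d=d']$ is expressed by $\mathsf P([V=d]V=d')$.

### 2.2 Semantics

A *diagram* is a directed acyclic graph on $\mathbf V$ together with a set of bidirected edges. For $B\subseteq\mathbf V$, let $\mathrm{pa}(B)$ be the set of all parents of members of $B$. A *sink* of $B$ is a member with no child in $B$. The words *connected* and *component* refer to the bidirected edges within a set, and connected sets are nonempty.

Each variable has a finite range $\mathrm{Val}(V)\subset\mathbb Z^+$ of size $N_V\ge2$. A variable is *fixed* if its range and the values of its constants are given. It is *unbounded* if only a lower bound on $N_V$ is given. A *setting* is a choice of the remaining ranges, and of values for the remaining constants and the free variables.

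**Definition 1 (Type restrictions).** For each $V$, split its parents into two sets $S_V$ and $O_V$, and let $\mathcal T_V$ be a set of functions $\mathrm{Val}(S_V)\to\mathrm{Val}(V)$, called *types*. The variable is *unrestricted* if $S_V=\emptyset$ and $\mathcal T_V=\mathrm{Val}(V)$. Otherwise $V$ and the members of $S_V$ must be fixed, and $\mathcal T_V$ is listed explicitly.

The restriction is *spanning* if every real table $g(v\mid s)$ with $\sum_vg(v\mid s)=0$ for all $s$ is a linear combination of the tables $\mathbf 1[\tau(s)=v]$, $\tau\in\mathcal T_V$.

Thus a spanning restriction imposes no linear equation on the table of response probabilities. Monotonicity is spanning, for any partial order on $\mathrm{Val}(S_V)$. Indeed, for values $v<v'$ and any $s$, consider the type equal to $v'$ on $\{s':s'\ge s\}$ and to $v$ elsewhere, and the type defined likewise from $\{s':s'>s\}$. Both are monotone, they differ only at $s$, and the differences of such pairs span the required tables. All restrictions are assumed spanning from now on.

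A *response function* for $V$ is a map $r:\mathrm{Val}(O_V)\to\mathcal T_V$. For a parent configuration $p=(s,o)$ we write $r(p)$ for $r(o)(s)$. So $V$ may be required to be monotone in some parents at every value of its other, possibly unbounded, parents.

A *unit* is a tuple $(R_V)_{V\in\mathbf V}$ of response functions. It determines the value of every variable under every intervention, so an event denotes a set of units.

**Definition 2 (Models).** A *model* is a probability distribution on units under which $R_A$ and $R_B$ are independent whenever $A,B$ are disjoint and no bidirected edge joins them. It is *semi-Markovian* if there are independent latent variables, one for each vertex and one for each bidirected edge, such that each $R_V$ is a function of those at $V$. It is *positive* if every joint value of $\mathbf V$ has positive observational probability.

This is the usual response-function presentation of structural causal models (Balke and Pearl, 1994). Terms are evaluated in the obvious way in any *signed* measure of total mass one on units. A term is undefined if its evaluation conditions on an event of measure zero.

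### 2.3 Identification

A *family of experiments* is a set $\mathcal Z$ of subsets of $\mathbf V$. The *data* of a model are the joint distributions of $\mathbf V$ under all interventions on each $Z\in\mathcal Z$. Observation is the case $Z=\emptyset$.

**Definition 3.** A term is *identified* in a setting if it takes the same value in any two positive models that have the same data and in which it is defined.

## 3 The Canonical Signed Model

Fix a setting. We find coordinates in which the models with given data lie in an affine space, and then single out one point of that space.

### 3.1 Coordinates

Let $u_V$ be the uniform distribution on response functions for $V$, and let $K_V$ be the space of signed measures of mass zero on them. Put
$$K_B=\bigotimes_{V\in B}K_V,\qquad K=\bigoplus_{B\text{ connected}}K_B .$$
Thus $K_B$ consists of the measures that vanish when any one coordinate is summed out. A *packing* of $A$ is a possibly empty set of disjoint connected subsets of $A$. For $\kappa\in K$ define
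$$\mu_\kappa=\sum_{\mathcal F\text{ a packing of }\mathbf V}\ \bigotimes_{B\in\mathcal F}\kappa_B\ \otimes\bigotimes_{V\notin\bigcup\mathcal F}u_V. \tag{1}$$

**Lemma 1.**

(a) *The marginal of $\mu_\kappa$ on $A$ is given by (1) with packings of $A$. It is the product of the marginals on the components of $A$.*

(b) *Every model is $\mu_\kappa$ for a unique $\kappa$.*

(c) *For all $\kappa$ near $0$, $\mu_\kappa$ is a semi-Markovian model with full support, and is positive.*

*Proof.* (a) Summing out a variable kills every packing that covers it. Each connected subset of $A$ lies within one component of $A$.

(b) Given a model $\mu$, proceed by induction on connected sets $B$. There is exactly one measure $\kappa_B$ making $\mu$ and $\mu_\kappa$ agree on $B$. The two already agree on each $B\setminus\{V\}$, since both factor over its components. Hence $\kappa_B\in K_B$. Both measures also factor over the components of $\mathbf V$, so they are equal.

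(c) Fix a basis of $K$ consisting of product tensors $\bigotimes_{V\in B_a}\nu_{a,V}$, and let $\theta_a$ be the coordinates of $\kappa$. Write $\theta_a=\prod_{V\in B_a}\theta_{a,V}$ with factors of equal absolute value. For each $a$ choose a spanning tree of $B_a$, and give its edges independent fair signs. Let $\sigma_{a,V}$ be the product of the signs of that tree at $V$. Given all the signs, draw the $R_V$ independently from
$$u_V+\sum_{a:\,V\in B_a}\theta_{a,V}\,\sigma_{a,V}\,\nu_{a,V}.$$
For small $\kappa$ these are distributions with full support, so we have a semi-Markovian model.

Expand the product over $V$ and average over the signs. A term survives exactly when, for every $a$, no edge of its tree has just one endpoint selecting $a$. This means that $a$ is selected by all of $B_a$ or by none of it. The surviving terms sum to (1).

Finally, spanning implies that for each $s$ and $v$ some type takes $s$ to $v$. So full support implies positivity. ∎

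### 3.2 What the data determine

For $A\subseteq\mathbf V$ and a joint value $v$, put
$$Q_\kappa[A](v)=\mu_\kappa\big(R_V(v_{\mathrm{pa}(V)})=v_V\text{ for all }V\in A\big).$$
The data are the functions $Q_\kappa[\mathbf V\setminus Z]$ for $Z\in\mathcal Z$. Let $\mathrm{ev}_B\kappa_B$ be the function of $v$ obtained by evaluating $\kappa_B$ on the same event, with $B$ in place of $A$. Let $\rho_V(v)=u_V(R_V(v_{\mathrm{pa}(V)})=v_V)$. By Lemma 1(a),
$$Q_\kappa[A]=\sum_{\mathcal F\text{ a packing of }A}\ \prod_{B\in\mathcal F}\mathrm{ev}_B\kappa_B\prod_{V\in A\setminus\bigcup\mathcal F}\rho_V. \tag{2}$$
We also have
$$Q_\kappa[A]=\prod_{D\text{ a component of }A}Q_\kappa[D],\qquad \sum_{v_V}Q_\kappa[A]=Q_\kappa[A\setminus\{V\}]\quad\text{if $V$ is a sink of $A$}. \tag{3}$$

**Definition 4.** A connected $C\subseteq\mathbf V\setminus Z$ is *intrinsic for $Z$* if the only connected $F$ with $C\subseteq F\subseteq\mathbf V\setminus Z$ whose sinks all lie in $C$ is $C$ itself. Let $\mathcal I$ contain the sets that are intrinsic for some $Z\in\mathcal Z$. Write $Q_\kappa=(Q_\kappa[C])_{C\in\mathcal I}$.

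**Lemma 2.**

(a) *If $C\in\mathcal I$ and $V$ is a sink of $C$, then every component of $C\setminus\{V\}$ is in $\mathcal I$.*

(b) *The data are products of members of $Q_\kappa$. Conversely, in positive models each member of $Q_\kappa$ is given by an expression in the data that does not depend on the ranges.*

*Proof.* (a) Let $C$ be intrinsic for $Z$, and let $D$ be a component of $C\setminus\{V\}$. Suppose $F$ is connected, $D\subseteq F\subseteq\mathbf V\setminus Z$, and the sinks of $F$ lie in $D$. Then $F\cup C$ is connected and its sinks lie in $C$, so $F\subseteq C$. If $V$ were in $F$, it would be a sink of $F$ outside $D$. Hence $F\subseteq C\setminus\{V\}$, and so $F=D$.

(b) The components of $\mathbf V\setminus Z$ are intrinsic for $Z$, so (3) gives the first claim.

For the converse, fix a topological order. From $Q[A]$ we obtain $Q$ of each initial segment of $A$ by summing out sinks. For a component $D$ of $A$, the factorization in (3) gives the telescoping product
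$$Q[D]=\prod_{V\in D}Q[A_{\le V}]\big/Q[A_{<V}].$$
The denominators are at least $Q[\mathbf V]$, which is positive. Given $C$ intrinsic for $Z$, start with $\mathbf V\setminus Z$ and pass to the component $F$ containing $C$. If $F\ne C$, then $F$ has a sink outside $C$. Sum it out and repeat. ∎

### 3.3 Splitting the parameters

Let $W_B$ be the space of functions of $v_{B\cup\mathrm{pa}(B)}$ whose sum over $v_V$ vanishes for each sink $V$ of $B$. Then $\mathrm{ev}_B$ maps $K_B$ into $W_B$. We need an explicit right inverse.

Put $M_V=|\mathcal T_V|$. Let $\varepsilon_V^{o,\tau}\in K_V$ have density $M_V\mathbf 1[r(o)=\tau]-1$ with respect to $u_V$. For $p=(s,o)$ and a value $v$, choose rationals $\beta_\tau$ with
$$\sum_\tau\beta_\tau\mathbf 1[\tau(s')=v']=\mathbf 1[s=s']\big(\mathbf 1[v=v']-1/N_V\big)\quad\text{for all }s',v'.$$
They exist by the spanning condition, and they sum to zero. Put $e_V^{p,v}=\sum_\tau\beta_\tau\varepsilon_V^{o,\tau}$. For unrestricted $V$ this is simply $\varepsilon_V^{p,v}$. In all cases
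$$e_V^{p,v}\big(R_V(p')=v'\big)=\mathbf 1[p=p']\big(\mathbf 1[v=v']-1/N_V\big). \tag{4}$$
For $f\in W_B$ define
$$\mathrm{lift}_Bf=\prod_{V\in B\cap\mathrm{pa}(B)}\frac{N_V}{N_V-1}\ \sum_{w\in\mathrm{Val}(B\cup\mathrm{pa}(B))}f(w)\bigotimes_{V\in B}e_V^{w_{\mathrm{pa}(V)},\,w_V}.$$

**Lemma 3.** $\mathrm{ev}_B\,\mathrm{lift}_Bf=f$ *for all* $f\in W_B$.

*Proof.* Evaluate at $v$ using (4). The first indicators force $w=v$ on $\mathrm{pa}(B)$. Each non-sink $V$ of $B$ therefore contributes $1-1/N_V$, which cancels its prefactor. The remaining sums are over the sinks. Each subtracts from $f$ its average over one sink, and that average is zero. ∎

Define the *hidden part* $\eta(\kappa)$ by
$$\eta_B=\kappa_B\ \ (B\notin\mathcal I),\qquad \eta_C=\kappa_C-\mathrm{lift}_C\,\mathrm{ev}_C\kappa_C\ \ (C\in\mathcal I).$$
It belongs to the vector space $H=\bigoplus_{B\notin\mathcal I}K_B\oplus\bigoplus_{C\in\mathcal I}\ker\mathrm{ev}_C$.

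Let $\mathcal N$ be the set of families $(q_C)_{C\in\mathcal I}$, with $q_C$ a function of $v_{C\cup\mathrm{pa}(C)}$, such that
$$\sum_{v_V}q_C=\prod_{D\text{ a component of }C\setminus\{V\}}q_D\qquad\text{for each sink $V$ of $C$}. \tag{5}$$
This makes sense by Lemma 2(a), and $Q_\kappa\in\mathcal N$ by (3).

**Theorem 3.** *The map $\kappa\mapsto(Q_\kappa,\eta(\kappa))$ is a bijection from $K$ onto $\mathcal N\times H$. Its inverse $\Psi$ is given by polynomials.*

*Proof.* Fix $(q,\eta)$. We must take $\kappa_B=\eta_B$ for $B\notin\mathcal I$. We determine $\kappa_C$ for $C\in\mathcal I$ by induction on $|C|$. By (2),
$$Q_\kappa[C]=\mathrm{ev}_C\kappa_C+L_C,$$
where $L_C$ is the sum over packings other than $\{C\}$. It involves only coordinates that are already determined.

We claim that $f_C=q_C-L_C$ lies in $W_C$. Let $V$ be a sink of $C$, and sum $L_C$ over $v_V$. A packing that covers $V$ contributes zero, since $V$ is a sink of its block and no other factor involves $v_V$. In the other packings $\rho_V$ sums to one, so together they contribute $Q_\kappa[C\setminus\{V\}]$. By (3), Lemma 2(a) and the induction hypothesis, this is the right side of (5). The claim follows.

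By Lemma 3, $\kappa_C=\eta_C+\mathrm{lift}_Cf_C$ has hidden part $\eta_C$ and gives $Q_\kappa[C]=q_C$. No other choice does both. Every step of the construction is polynomial in $(q,\eta)$. ∎

**Definition 5.** Put $\kappa^*=\Psi(Q_\kappa,0)$. The *canonical signed model* of $\mu_\kappa$ is $\mu^*=\mu_{\kappa^*}$, and $t^*$ is the value of $t$ in $\mu^*$.

Explicitly, $\kappa^*_B=0$ for $B\notin\mathcal I$, and $\kappa_C^*=\mathrm{lift}_Cf_C$ for $C\in\mathcal I$, where
$$f_C=Q_\kappa[C]-\sum_{\mathcal F}\ \prod_{B\in\mathcal F}f_B\prod_{V\in C\setminus\bigcup\mathcal F}\rho_V. \tag{6}$$
The sum is over packings $\mathcal F\neq\{C\}$ of $C$ by members of $\mathcal I$. Note that $0^*=0$.

### 3.4 A criterion for identification

The model $\mu_0$ has full support. So if $t$ is undefined in $\mu_0$, it conditions on an empty event, and is undefined in every model. It is then vacuously identified. Otherwise we write $t(\kappa)$ and $t^*(\kappa)$ for the resulting rational functions on $K$, both of which are defined at $0$.

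**Theorem 4.** *If $t$ is defined in $\mu_0$, the following are equivalent.*

1. *$t$ is identified.*
2. *$t$ is identified among semi-Markovian models.*
3. *$t=t^*$ as rational functions on $K$.*
4. *$t(\kappa)=t(\kappa')$ whenever $Q_\kappa=Q_{\kappa'}$ and both values are defined.*

*If they fail, then almost every model shares its data with a positive model that gives $t$ a different value.*

*Proof.* That (1) implies (2) is immediate.

Assume (2). For $\kappa$ near $0$, the point $\kappa^*$ is also near $0$. By Lemmas 1(c) and 2(b), both are positive semi-Markovian models, they have the same data, and $t$ is defined in both. So $t=t^*$ on a neighborhood of $0$, which gives (3).

Assume (3), and consider the rational function
$$\Delta(\kappa,\eta)=t(\Psi(Q_\kappa,\eta))-t(\kappa)$$
on $K\times H$. Near the origin both terms equal $t(\Psi(Q_\kappa,0))$. So $\Delta$ vanishes wherever it is defined. Taking $\eta=\eta(\kappa')$ gives (4). Finally, (4) implies (1) by Lemmas 1(b) and 2(b).

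If (3) fails, then $\Delta(\kappa,0)$ is not identically zero. So for $\kappa$ outside a proper algebraic set, $\Delta(\kappa,\cdot)$ is a nonzero rational function. It therefore takes nonzero values at points $\eta$ arbitrarily close to $\eta(\kappa)$. Almost every model, for Lebesgue measure on $K$, has full support. In that case these nearby points $\Psi(Q_\kappa,\eta)$ are also models with full support. ∎

The last assertion extends the theme of Bareinboim et al. (2022), that failures of identification are typical, to all diagrams and all terms.

To illustrate the criterion, return to Example 1. Formula (6) gives $f_{\{X,Y\}}=\mathsf P(x\wedge y)-\mathsf P(x)\mathsf P([x]y)$. For $x'\neq x$, (4) then yields
$$\mathsf P([x]y\wedge x')^*=\mathsf P(x')\,\mathsf P([x]y)-\frac{\mathsf P(x\wedge y)-\mathsf P(x)\,\mathsf P([x]y)}{N_X-1}.$$
This reduces to $\mathsf P([x]y)-\mathsf P(x\wedge y)$ when $N_X=2$. Its sum over $x'\ne x$ does so for every $N_X$.

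**Corollary 1.** *Suppose each probability in $t$ mentions just one intervention. Then spanning restrictions, and monotonicity in particular, make no difference to whether $t$ is identified.*

*Proof.* Such probabilities are ratios of sums of values of the functions $Q_\kappa[A]$. By (2), these functions depend only on the tables $\rho_V+\mathrm{ev}_{\{V\}}\kappa_{\{V\}}$ and on $\mathrm{ev}_B\kappa_B$ for $|B|\ge2$. By Lemma 3, the former range over all normalized real tables and the latter over all of $W_B$, whatever the restrictions. So condition (4) of Theorem 4 does not depend on them. Neither does definedness in $\mu_0$, which is always positive. ∎

## 4 Deciding Identities over All Ranges

It remains to decide whether $t=t^*$ in infinitely many settings. The difficulty is that denominators may depend on bound variables, so they cannot be cleared uniformly in the ranges. We solve this problem for arbitrary arrays.

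### 4.1 A finite test

Fix finitely many sorts, and finitely many array symbols with sorted arguments, allowing arity zero. A *structure* of size $N=(N_\sigma)$ has $N_\sigma$ elements of each sort $\sigma$, and a real array for each symbol. *Polynomial expressions* are built from rationals, array entries and equality tests by addition, multiplication and summation over a sort. In particular $N_\sigma=\sum_x1$ is one.

A *fractional sum* $\Phi$ is a finite sum of closed expressions
$$\sum_{\bar x\text{ pairwise distinct}}A(\bar x)/B(\bar x),$$
with $A$ and $B$ polynomial. Fix an integer $n_0$ at least as large as the length of each $\bar x$. A size is *admissible* if every $N_\sigma\ge n_0$. Call $\Phi$ *regular* if, at every admissible size, each $B(\bar x)$ is nonzero when all arrays are zero.

**Theorem 5.** *Given a regular fractional sum $\Phi$ and $n_0$, it is decidable whether $\Phi$ vanishes identically at every admissible size.*

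*Proof.* A *network* consists of finitely many sorted vertices, some labeled by $\bar x$, and a multiset of edges. An edge is an array symbol applied to a tuple of vertices. Every unlabeled vertex must lie on an edge. The value of the network is the product of its edges, summed over all assignments to the unlabeled vertices, injective or not.

Move sums outward and remove equality tests by substitution. For distinct $\bar x$, this writes each $A$ and $B$ as a linear combination of networks with coefficients in $\mathbb Q[N]$. Each $B$ is a polynomial $b(N)$ plus networks having edges, and $b(N)\ne0$ at admissible sizes. Let $k$ bound the number of labels, and $c\ge1$ the number of vertices, in these networks.

A *sunflower* is a structure with a *core* having $k$ elements of each sort, and $g\ge1$ disjoint *petals* outside the core, each having $c$ elements of each sort. Any other elements are *idle*. We require that the indices of each nonzero entry lie within the core together with a single petal.

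**Step 1: if $\Phi$ does not vanish identically, it is nonzero on sunflowers of some admissible size with arbitrarily small entries.**

Expand each $1/B$ as a geometric series around the zero arrays. By inclusion–exclusion, replace sums over distinct labels by unrestricted sums in which some labels are identified. The part of $\Phi$ of degree $n$ in the entries becomes a finite sum
$$\sum_\Gamma a_\Gamma(N)\,\Gamma$$
over non-isomorphic unlabeled networks with $n$ edges. Each $a_\Gamma$ is a rational function defined at all admissible sizes. Each $\Gamma$ arises by gluing the original networks along their labels. So deleting at most $k$ of its vertices leaves components with at most $c$ vertices.

Choose $n$ for which some $a_\Gamma$ is nonzero, and among such $\Gamma$ choose one with the most vertices. Choose a large $N$ with $a_\Gamma(N)\neq0$. Embed $\Gamma$ injectively, putting the deleted vertices in a core and each component in its own petal. The product of its edges is a monomial in the entries.

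This monomial occurs in the value of another network $\Gamma'$ only if $\Gamma'$ maps onto $\Gamma$, bijectively on edges. If $a_{\Gamma'}\ne0$, maximality forces $\Gamma'\cong\Gamma$. So its coefficient in $\Phi$ is a positive multiple of $a_\Gamma(N)$. It uses only entries permitted in the sunflower, which proves the claim.

**Step 2: a formula on sunflowers.**

Identify all petals with one fixed set. Let $z$ list the entries within the core. Let $h_i$ list the other entries within the core and the $i$th petal. We compute a vector $a(z,h)$ of polynomials without constant term, say $r$ of them, and rational functions $G_0,\dots,G_k$, none depending on $g$, such that
$$\Phi=\sum_{j=0}^k\ \sum_{i_1,\dots,i_j\le g}G_j(h_{i_1},\dots,h_{i_j};z,\alpha,N),\qquad \alpha=\sum_{i\le g}a(z,h_i), \tag{7}$$
on every sunflower of admissible size with sufficiently small entries.

To evaluate a network at $\bar x$, first decide which unlabeled vertices go to which core elements. The vertices outside the core fall into connected pieces, which are summed independently. A piece with an edge contributes only if it lies within one petal. If it contains a label, that petal is determined. If not, it contributes $\sum_i a'(z,h_i)$ for a polynomial $a'$ from a finite list. Let $a$ be that list.

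Thus $A(\bar x)$ and $B(\bar x)$ are polynomials in $z$, $\alpha$, $N$, and the vectors $h_i$ of the petals met by $\bar x$. These polynomials depend only on which labels are idle, which share a petal, and which positions they occupy in the core and petals.

Now sum over $\bar x$. The number of placements of the idle labels is a polynomial in $N$ and $g$, whose degree in $g$ is at most the number of those labels. Write $g=\sum_{i\le g}1$, and use inclusion–exclusion to remove the requirement that different petal indices be distinct. This gives (7). The denominators of the $G_j$ reduce to products of the $b(N)$ when $z$, $\alpha$ and the $h_i$ vanish.

**Step 3: boundedly many kinds of petal suffice.**

Introduce variables $\lambda_1,\dots,\lambda_g$. In (7), weight each summand by $\lambda_{i_1}\cdots\lambda_{i_j}$ and put $\alpha=\sum_i\lambda_ia(z,h_i)$. Call the resulting rational function $\Phi_g(z,h,\lambda,N)$. We claim that $\Phi$ vanishes at every admissible size if and only if $\Phi_{r+k}$ is the zero rational function. The latter can be checked by exact computation.

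Suppose $\Phi_{r+k}\ne0$. Choose positive integers $\lambda_i$, and then sufficiently large integers $N_\sigma$, at which it is a nonzero function of $(z,h)$. This is possible because such pairs $(\lambda,N)$ are Zariski dense. For suitable small $(z,h)$ we get a nonzero value. It is the value of $\Phi$ on the sunflower with $\lambda_i$ copies of $h_i$.

Conversely, suppose $\Phi$ does not vanish. By Steps 1 and 2, some $\Phi_g$ is defined and nonzero at a point with $\lambda=(1,\dots,1)$. Hold $z$, $h$, $N$ and $\alpha$ fixed, and let $\lambda$ vary over the real affine space
$$\sum_i\lambda_i\,a(z,h_i)=\alpha .$$
The denominators are constant on this space, so there $\Phi_g$ is a nonzero polynomial of degree at most $k$.

Choose at most $r$ indices whose vectors $a(z,h_i)$ form a basis for the span of all of them. The other $\lambda_i$ are free coordinates on the affine space. A nonzero polynomial of degree at most $k$ is nonzero at some point with at most $k$ nonzero coordinates: keep only the variables of one of its monomials. So $\Phi_g$ is nonzero at a point where at most $r+k$ of the $\lambda_i$ are nonzero. Discarding or repeating petals of weight zero, we conclude that $\Phi_{r+k}\ne0$. ∎

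### 4.2 Proof of Theorem 1

Let $m\ge1$ bound the number of interventions in any one probability of $t$.

*Probabilities as polynomial expressions.* For $j\geq1$ distinct arguments $o_1,\dots,o_j$ and types $\tau_1,\dots,\tau_j$, consider the measure with density
$$\prod_{i\le j}\big(M_V\mathbf 1[r(o_i)=\tau_i]-1\big) \tag{8}$$
with respect to $u_V$. These measures span $K_V$, since they have mass zero and, with $u_V$, span every point mass.

Consider a cylinder prescribing the types at no more than $m$ arguments. Its measure under (8) is zero unless the prescriptions are consistent and include every $o_i$. In that case it is $M_V^{-n}\prod_i(M_V\mathbf 1[\tau_i=\tau'_i]-1)$, where $n$ is the number of distinct prescribed arguments and $\tau_i'$ is the type prescribed at $o_i$. In particular, measures with $j>m$ vanish on all such cylinders.

Write each $\kappa_B$ as a linear combination of tensor products of the measures (8). The coefficients with every $j\le m$ form finitely many arrays. The other coefficients affect neither $t$ nor $Q_\kappa$.

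Split an event $\delta$ according to the values taken, and the types used, by all variables under each of its interventions. Which cases occur is expressed by equality tests, and each case is a product of cylinders of the kind just considered. By (1), $\mu_\kappa(\delta)$ is therefore a polynomial expression in the arrays, divided by powers of the $N_V$. The same holds for each $Q_\kappa[C]$.

By (6) and the definition of $\mathrm{lift}$, the same computation makes $\mu^*(\delta)$ a polynomial expression in the $Q_\kappa[C]$, divided by powers of $N_V$ and $N_V-1$. With Lemma 2(b), this yields the promised expression $t^*$ in the data. Theorem 4 shows that it is correct whenever $t$ is identified. Its denominators are nonzero at $\kappa=0$, hence almost everywhere. If the probability of a conditioning event $\delta'$ is identified, then $\mu^*(\delta')=\mu_\kappa(\delta')$, again by Theorem 4. This justifies the remarks following Theorem 1.

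*Finitely many cases.* Let $\ell$ count the constants, free variables and summation signs of $t$. Choose $n_0>\ell+m$, exceeding all the given lower bounds. Split into finitely many cases, in each of which every variable has either a known size or an arbitrary size at least $n_0$. Variables of the second kind are our sorts. For those of the first kind, write out the sums and treat slices of arrays as separate arrays.

Split further according to the values of the constants and free variables: their actual positions in ranges of known size, and their equality pattern in the other ranges.

Within one case, $t$ is either always or never defined in $\mu_0$, and we can compute which. Indeed, a conditioning event is nonempty exactly when there are consistent outcomes for its at most $m$ interventions that satisfy it. This is a condition on the equality pattern of at most $\ell+m$ values of each sort, and every such pattern is available. Discard the cases in which $t$ is undefined.

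*Reduction to Theorem 5.* Represent the numerical values of each unbounded variable by one more unary array. These arrays occur only in numerators. Since injective lists of positive integers are Zariski dense, an identity holds for all permitted numerical values exactly when it holds for all real ones.

Let $\bar y$ list distinct representatives of the constants and free variables belonging to our sorts. Take a fresh array $T$, and put
$$\Phi=\sum_{\bar y\text{ pairwise distinct}}T(\bar y)\,\big(t-t^*\big)(\bar y).$$
Then $\Phi$ vanishes identically exactly when $t=t^*$ throughout the case.

Move the summations of $t$ outward, distribute products, and split by the equality pattern of the bound variables. This makes $\Phi$ a fractional sum with at most $\ell$ labels in each part. At the zero arrays, $\kappa=\kappa^*=0$. Each denominator is then a product of positive $\mu_0$-probabilities and powers of $N_V$ and $N_V-1$. So $\Phi$ is regular. Theorem 5 decides whether it vanishes, and Theorem 4 says that this decides identification. ∎

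Applying the same argument to $t_1-t_2$ in place of $t-t^*$ gives the following.

**Corollary 2.** *Given a diagram with spanning restrictions and terms $t_1,t_2$, it is decidable whether $t_1=t_2$ in every setting and every model in which both are defined.*

Every recursive model is a model of the complete diagram for some ordering of the variables. So the valid equations of $\mathcal L_{\rm causal}$, in this sense, are also decidable with no diagram at all, and hence recursively axiomatizable. Ibeling et al. (2024) show that this fails for entailments. For the related task of checking proposed interventional formulas, see Freni et al. (2026).

## 5 Arbitrary Assumptions

We now prove Theorem 2. We use the undecidability of the periodic domino problem (Gurevich and Koryakov, 1972): given tiles $0,\dots,q-1$, with $q\ge2$, and horizontal and vertical compatibility relations, is there a doubly periodic tiling of the plane?

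*Proof of Theorem 2.* The diagram has variables $S,A,B,E,X,Y$, all unbounded and unrestricted. The parents of $B$ are $A,S$. The parents of $E$ are $A,B,S$. The parent of $Y$ is $X$. The bidirected edges are $A\leftrightarrow B$, $A\leftrightarrow E$ and $X\leftrightarrow Y$.

Take constants $s_0,\dots,s_3$ for $S$, a constant $b_*$ for $B$, and $q$ constants for $E$, which we identify with the residues modulo $q$. For a unit, put
$$f_i(a)=R_B(a,s_i),\qquad E_i(a,b)=R_E(a,b,s_i).$$
Write $a\sim b$ if $E_1(a,b)\ne E_0(a,b)$. The *tile* of $a$ is $E_3(a,b_*)-E_2(a,b_*)$ modulo $q$. Impose the following conditions on units.

1. The constants for $S$ are distinct, as are those for $E$, and every $E_i(a,b)$ is among the latter.
2. If $a\sim b$ and $a\sim b'$, then $b=b'$.
3. The actual value of $A$ is $\sim$-related to $f_0(a)$, for every $a$.
4. Either $R_Y$ is constant, or all of the following hold. The maps $f_1,f_2,f_3$ are injective. The partial maps $\sigma=f_1^{-1}f_2$ and $\sigma'=f_1^{-1}f_3$ commute wherever both composites are defined. The tile of $a$ is horizontally compatible with that of $\sigma(a)$, and vertically compatible with that of $\sigma'(a)$, whenever these are defined.

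Each condition says that some event holds for all values of its free variables. For example, $\sigma(a)=a'$ is needed only in antecedents, where it is written $[a,s_2]b\wedge[a',s_1]b$ with a fresh free variable $b$. The disjunction in condition 4 is obtained by using disjoint free variables on its two sides. Let $\delta$ be the negation of the conjunction of these events.

In any positive model satisfying the assumption, $N_B\le N_A$. To see this, fix a value of $R_E$ with positive probability, and any $b$. By positivity, some value of $R_B$ with positive probability has $b$ in the image of $f_0$. Since $R_B$ and $R_E$ are independent, these two values occur together with positive probability. By condition 3, some $a$ satisfies $a\sim b$. By condition 2, distinct $b$ require distinct $a$.

So if a unit of positive probability satisfies the second alternative of condition 4, then its $f_1,f_2,f_3$ are bijections. The maps $\sigma,\sigma'$ are then commuting permutations of a finite set, and the tiles of the points $\sigma^i\sigma'^j(a)$ form a periodic tiling. Hence, if there is no periodic tiling, $R_Y$ is almost surely constant, and $\mathsf P([x]y)=\mathsf P(y)$ is identified.

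Conversely, suppose $\tau$ is a tiling of the torus $\mathbb Z_n^2$, with $n\ge2$. Identify the ranges of $A$ and $B$ with $\mathbb Z_n^2$. Let $S$ be uniform on its four constants, let $U_1,U_2,U_3$ be uniform on $\mathbb Z_n^2$, and let $U_4$ be uniform on $\mathbb Z_q$, all independent. Put
$$A=U_1+U_2,\qquad f_0(a)=U_1,\qquad f_1(a)=a+U_3,$$
$$f_2(a)=f_1(a)+(1,0),\qquad f_3(a)=f_1(a)+(0,1),$$
$$E_0=E_2=U_4,\qquad E_1(a,b)=U_4+\mathbf 1[a=b+U_2],\qquad E_3(a,b)=U_4+\tau(a).$$
This respects the diagram and satisfies conditions 1–3 and the second alternative of condition 4. The observed tuple $(S,A,B,E)$ is uniform.

Independently of all this, let $X$ and $R_Y(X)$ be independent fair bits. Make $R_Y(1-X)$ always equal to one bit in a first model, and always equal to the other bit in a second. The two models are positive and have the same observational distribution. They give $\mathsf P([x]y)$ the values $1/4$ and $3/4$. So the effect is identified exactly when there is no periodic tiling. ∎

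The assumption is consistent in both cases: use the same construction with any $\tau$ and a random constant $R_Y$. The models constructed are semi-Markovian, so the theorem holds for that class as well.

## 6 Conclusion

Although entailment in the causal language with summation is undecidable, identification from diagrams, experiments and monotonicity is decidable for all of its terms. Every identified term is obtained in the same way, by evaluation in one signed model written down from the data.

Several questions remain. We have treated all finite ranges, but not infinite or continuous ones. We have not determined the complexity of the problem, and our algorithm is not efficient. Our queries divide only by probabilities, as in the original language. The criterion of Theorem 4 applies equally to terms with nested division, but our finite test does not.

There is also room between Theorems 1 and 2. Restrictions that are not spanning, such as context-specific independence, invalidate Lemma 3. Data consisting of marginal distributions call for formulas beyond the $do$-calculus (Kivva et al., 2026), and fall outside Lemma 2.
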